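\documentclass[12pt]{article}
\usepackage[a4paper,top=2cm,bottom=2cm,left=2.7cm,right=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\lm}{{\lambda/\mu}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

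\begin{center}
{\Large\bf Newton polytopes and determinants for\\[3pt] skew hybrid Grothendieck polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Guo, Kang and Liu introduced the hybrid Grothendieck polynomials $G_\lm(\bx;\bt;\bw)$, proved that they are symmetric and Schur positive, and showed that those of straight shape have saturated Newton polytopes. We determine the support of $G_\lm$ for every skew shape, in all three families of variables at once. After the $w_k$ are inverted, it is an M-convex set with an explicit rank function. Saturation follows for all skew shapes and all nonnegative parameters, and in particular for skew dual stable Grothendieck polynomials.

We also prove a Jacobi--Trudi formula for $G_\lm$. We use it to show that the normalization of $G_\lm$ is Lorentzian in every number of variables if and only if each connected component of $\lm$ has a row meeting all of its columns. The same formula gives the image of $G_\lm$ under the omega involution for arbitrary parameters, and it proves the Stembridge equality conjectured by Guo, Kang and Liu.
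\end{abstract}

\section{Introduction}

Stable Grothendieck polynomials are generating functions of set-valued tableaux \cite{Buch}, and their duals are generating functions of reverse plane partitions \cite{LP}. Guo, Kang and Liu \cite{GKL} placed both in a single family, which also contains the refinements of Chan and Pflueger \cite{CP} and of Galashin, Grinberg and Liu \cite{GGL}.

A \emph{set-valued reverse plane partition} (SVRPP) of shape $\lm$ assigns a nonempty finite set $T(k,j)$ of positive integers to each box $(k,j)$. The maximum of each set must be at most the minimum of the set to its right and of the set below it. Such a filling has weight $\bx^\alpha\bt^\gamma\bw^\theta$, where
\begin{itemize}
\item $\alpha_i$ counts the columns in which $i$ occurs;
\item $\gamma_k$ counts the columns $j$ with $\max T(k,j)=\min T(k+1,j)$;
\item $\theta_k=\sum_j(|T(k,j)|-1)$.
\end{itemize}
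The \emph{hybrid Grothendieck polynomial} $G_\lm(\bx;\bt;\bw)$ is the sum of these weights. We write $\bx_n=(x_1,\dots,x_n)$. Column $j$ of $\lm$ occupies the rows $a_j<k\le b_j$, where $a_j=\mu'_j$ and $b_j=\lambda'_j$. Deleting an empty column does not change $G_\lm$. So, unless stated otherwise, the shape has $m=\lambda_1\geq1$ columns, none of them empty. Let $\ell$ be the length of $\lambda$.

By \cite[Theorems 1.2 and 1.3]{GKL}, the coefficient of each $\bt^\gamma\bw^\theta$ in $G_\lm$ is a symmetric, Schur positive function of $\bx$. This is the only result of \cite{GKL} that our proofs use. Later work on the family includes a Lam--Postnikov--Pylyavskyy inequality \cite{GKL2} and Demazure crystals for the flagged version \cite{Kundu}.

A polynomial has \emph{saturated Newton polytope} (SNP) if its support contains every lattice point in the convex hull of the support \cite{MTY}. For straight shapes and positive parameters, $G_\lambda(\bx_n;\bt;\bw)$ has SNP \cite[Theorem 1.4]{GKL}. The stable and dual stable cases for straight shapes had been settled in \cite{EY} and \cite{NNTD}. Skew shapes were left open in \cite{GKL}. The proof there needs the Schur support to be an interval of Young's lattice, and this already fails for $(3,2)/(1)$.

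Since then, Nguyen-Dang and Wang \cite{NW} have proved SNP, and the stronger Lorentzian property, for all Grothendieck polynomials; see also Cid-Ruiz \cite{CR}. Their theorem covers the skew stable Grothendieck polynomials $G_\lm(\bx_n;\mathbf 0;-\one)$. It does not cover the dual or hybrid ones, and we shall see that these need not be Lorentzian.

Our first result describes the whole support. Put $L=2\ell-1$ and call the elements of $[L]$ \emph{stages}. Stage $2k-1$ stands for row $k$, and stage $2k$ for the line between rows $k$ and $k+1$. The columns taking part in these stages are
\[
I_{2k-1}=\{j:\mu_k<j\le\lambda_k\},\qquad I_{2k}=\{j:\mu_k<j\le\lambda_{k+1}\}.
\]
Define an operator $M_s$ on $(\ZZ_{>0}\cup\{\infty\})^m$ by
\[
(M_sv)_j=\begin{cases}
v_j, & j\notin I_s,\\
v_j+1, & j\in I_s,\ s\text{ even},\\
v_{j+1}, & j\in I_s,\ j<\max I_s,\ s\text{ odd},\\
\infty, & j=\max I_s,\ s\text{ odd}.
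\end{cases}
\]
For $A=\{s_1<\dots<s_q\}\subseteq[L]$, set $M_A=M_{s_q}\cdots M_{s_1}$ and $d(A)=M_A(1,\dots,1)$. For $U\subseteq[n]$ and $B\subseteq[L]$, set
\[
\rk(U,B)=\sum_{j=1}^m\min\bigl(|U|,\,d_j([L]\setminus B)\bigr).
\]
For a vector $u$ we write $u(X)=\sum_{i\in X}u_i$, and $|u|$ for the sum of all its coordinates. A set is \emph{M-convex} if it consists of the lattice points of the base polytope of an integer-valued submodular function. Coordinate projections of such sets are called \emph{M$^\natural$-convex} \cite{Murota}.

\begin{theorem}\label{support}
Let $\lm$ be a skew shape and $n\ge1$. Given $\alpha\in\ZZ^n$, $\gamma\in\ZZ^{\ell-1}$ and $\theta\in\ZZ^\ell$, put $c_{2k-1}=\theta_k$ and $c_{2k}=|I_{2k}|-\gamma_k$. Then $\bx^\alpha\bt^\gamma\bw^\theta$ occurs in $G_\lm(\bx_n;\bt;\bw)$ if and only if
\begin{equation}\label{ineq}
|\alpha|-|c|=m\quad\text{and}\quad \alpha(U)-c(B)\le\rk(U,B)\quad\text{for all }U\subseteq[n],\ B\subseteq[L].
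\end{equation}
The function $\rk$ is submodular on the subsets of $[n]\sqcup[L]$. Hence the vectors $(\alpha,\gamma,-\theta)$ that occur form an M-convex set.
\end{theorem}

\begin{corollary}\label{snp}
Let the $t_k$ and $w_k$ be nonnegative real numbers, and put
\[
A^-=\{2k\in[L]:t_k=0\},\qquad A^+=[L]\setminus\{2k-1:w_k=0\}.
\]
Then $G_\lm(\bx_n;\bt;\bw)\neq0$ if and only if $d_j(A^-)\le n$ for all $j$. In that case its support is the M$^\natural$-convex set of all $\alpha\in\ZZ^n$ such that, for every $U\subseteq[n]$,
\[
\sum_{j}\max\bigl(0,\,d_j(A^-)-n+|U|\bigr)\ \le\ \alpha(U)\ \le\ \sum_j\min\bigl(|U|,\,d_j(A^+)\bigr).
\]
In particular it has SNP, and its degree is $\sum_j\min(n,d_j(A^+))$.
\end{corollary}

For example, the shape $(3,2)/(1)$ has $I_1=\{2,3\}$, $I_2=\{2\}$ and $I_3=\{1,2\}$. Applying $M_1,M_2,M_3$ gives
\[
(1,1,1)\mapsto(1,1,\infty)\mapsto(1,2,\infty)\mapsto(2,\infty,\infty).
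\]
For positive parameters, the support therefore consists of the $\alpha\ge0$ with $|\alpha|\ge3$ and $\alpha(U)\le2|U|+\min(|U|,2)$ for all $U$. Two specializations deserve mention.
\begin{itemize}
\item All $w_k=0$, all $t_k=1$: every skew dual stable Grothendieck polynomial has SNP. Here $d_j(A^+)=b_j-a_j$.
\item $\mu=\emptyset$, positive parameters: we recover \cite[Theorem 1.4]{GKL}.
\end{itemize}
M-convexity with two kinds of variables was previously known for supersymmetric Schur polynomials \cite{HN}.

Our second result makes the symmetry theorem of \cite{GKL} explicit, and supplies the Jacobi--Trudi formula asked for in \cite[Problem 6.3]{GKL}. For $0\le a<b$, let
\[
e_k^{(a,b)}=\sum_{q\ge0}e_{k+q}(\bx,t_{a+1},\dots,t_{b-1})\,h_q(w_{a+1},\dots,w_b),
\]
and let $e_k^{(a,b)}=0$ for $a\ge b$.

\begin{theorem}\label{jt}
For every skew shape $\lm$,
\[
G_\lm(\bx;\bt;\bw)=\det\Bigl(e^{(a_j,b_i)}_{\,b_i-a_j-i+j}\Bigr)_{i,j=1}^m.
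\]
\end{theorem}

For $\bw=\mathbf0$ this is the formula of Kim \cite{Kim} and of Amanov and Yeliussizov \cite{AY}. Determinants for refined stable, canonical and flagged Grothendieck polynomials are given in \cite{AdY,HJKSS,IMS}. Our kernels are modelled on the ones used for those families.

It is natural to ask whether the M-convexity in Theorem \ref{support} comes from a Lorentzian polynomial. It does for Schur polynomials \cite{HMMS}, for skew Schur polynomials \cite{ND,Zhang} and for Grothendieck polynomials \cite{NW}. A homogeneous polynomial with nonnegative coefficients is \emph{Lorentzian} if its support is M-convex and each of its quadratic iterated partial derivatives has a Hessian with at most one positive eigenvalue \cite{BH}. Let $\mathcal N$ be the linear operator sending a monomial $u^\nu$ to $u^\nu/\nu!$, and consider the homogeneous polynomial
\[
P_{\lm,n}(\bx_n,\bt,\mathbf y)=(y_1\cdots y_\ell)^{n-1}\,G_\lm(\bx_n;\bt;y_1^{-1},\dots,y_\ell^{-1}).
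\]
Connected components of a shape are taken with respect to shared edges. A row of a component is \emph{full} if it meets every column of that component.

\begin{theorem}\label{lor}
If every connected component of $\lm$ has a full row, then $\mathcal N(P_{\lm,n})$ is Lorentzian for all $n$. If some component has no full row, then $\mathcal N(P_{\lm,n})$ is not Lorentzian for any $n\ge\chi+2$, where $\chi$ is the number of components.
\end{theorem}

Straight shapes have a full row, so for them SNP is upgraded to the Lorentzian property. For general skew shapes even log-concavity fails. In the dual stable Grothendieck polynomial of $(4,3)/(1)$, the coefficients of $x_1^3x_2$, $x_1^3x_2^2$ and $x_1^3x_2^3$ are $1$, $1$ and $2$.

The last two results are further consequences of the determinant. A \emph{marked multiset-valued tableau} \cite{GKL} fills the boxes with nonempty finite multisets, strictly increasing along rows and weakly increasing down columns. One copy of the smallest entry of a box may be marked, provided it equals the largest entry of the box above. We give weight $x_i$ to each unmarked $i$ and weight $t_{k-1}$ to each marked entry in row $k$. A box of row $k$ with $q$ entries contributes a further factor $w_k^{q-1}$.

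\begin{theorem}\label{omega}
The image of $G_\lm(\bx;\bt;\bw)$ under the involution $\omega$ is the sum of the weights of all marked multiset-valued tableaux of shape $\lm$.
\end{theorem}

This was proved in \cite[Theorem 1.5]{GKL} when all $t_k$ are equal and all $w_k$ are equal.

\begin{theorem}\label{stem}
Let $\delta=(N,N-1,\dots,1)$ and $\rho\subseteq\delta$, with empty columns allowed. If all $t_k=t$ and all $w_k=w$, then $G_{\delta/\rho}=G_{\delta/\rho'}$.
\end{theorem}

This is \cite[Conjecture 6.9]{GKL}, where $\rho'$ is misprinted on both sides. The stable and dual stable cases are due to Abney-McPeek, An and Ng \cite{AAN}.

The five theorems are proved, in the order stated, in Sections \ref{s2}--\ref{s6}. Section \ref{s7} records two questions.

\section{Proof of Theorem \ref{support}}\label{s2}

Write $I_s=\{j:l_s<j\le r_s\}$, where $l_{2k-1}=l_{2k}=\mu_k$, $r_{2k-1}=\lambda_k$ and $r_{2k}=\lambda_{k+1}$. Both $l_s$ and $r_s$ weakly decrease with $s$, and $j\in I_s$ exactly when $2a_j<s<2b_j$. Vectors are compared coordinatewise, and $\mathbf e_j$ denotes a unit vector. For $p\ge0$, put
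\[
|v|_p=\sum_j\min(p,v_j),\qquad \Phi_p(A,v)=|M_Av|_p.
\]
Thus $\rk(U,B)=\Phi_{|U|}([L]\setminus B,\one)$.

\subsection{Thresholds and submodularity}

Call $v$ \emph{$s$-ordered} if $v_1\le\dots\le v_{r_s}$. Such a vector is also $s'$-ordered for all $s'\ge s$. If $v$ is $s$-ordered, then $M_sv$ is $s$-ordered and $M_sv\ge v$. Since every $M_s$ preserves the coordinatewise order, we get
\begin{equation}\label{mono}
M_Av\le M_{A'}v\qquad\text{if $v$ is $s$-ordered and }A\subseteq A'\subseteq[s,L].
\end{equation}

\begin{lemma}\label{thr}
There are integers $0\le\tau_j(p,A)\le p$ and $C(p,A)$ such that, for all $v$,
\[
\Phi_p(A,v)=C(p,A)+\sum_j\min\bigl(v_j,\tau_j(p,A)\bigr).
\]
They have the following properties.
\begin{itemize}
\item[(1)] If $A\subseteq[s,L]$, then $\tau_j(p,A)$ weakly increases with $j$ in the range $j>l_s$.
\item[(2)] The number $\tau_j(p,A)$ weakly increases with $p$, and weakly decreases as $A$ grows.
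\end{itemize}
\end{lemma}

\begin{proof}
Take $\tau(p,\emptyset)=(p,\dots,p)$. If $s$ is smaller than every element of $A$, substituting $M_sv$ for $v$ shows that we may take $\tau(p,A\cup\{s\})=N_s\tau(p,A)$. Here $N_s$ alters only the coordinates in $I_s$. For even $s$ it replaces $\tau_j$ by $\max(\tau_j-1,0)$. For odd $s$ it replaces $(\tau_{l_s+1},\dots,\tau_{r_s})$ by $(0,\tau_{l_s+1},\dots,\tau_{r_s-1})$.

If $\tau$ is weakly increasing on $j>l_s$, then so is $N_s\tau$, and $N_s\tau\le\tau$. As $l_{s+1}\le l_s$, downward induction on $s$ gives (1). It also gives $N_s\tau(p,A)\le\tau(p,A)$ for $A\subseteq(s,L]$. Every $N_s$ preserves the coordinatewise order, so (2) follows.
\end{proof}

\begin{lemma}\label{sub}
Let $v$ be $s$-ordered. As functions of $A\subseteq[s,L]$,
\begin{itemize}
\item[(1)] $\Phi_p(A,v)$ is submodular;
\item[(2)] $\Phi_{p+1}(A,v)-\Phi_p(A,v)$ is weakly increasing.
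\end{itemize}
\end{lemma}

\begin{proof}
Let $q<q'$ lie in $[s,L]\setminus A$. Put $u=M_{A\cap[s,q)}v$ and $\tau=\tau(p,A\cap(q,L])$. Then
\[
\Phi_p(A\cup\{q\},v)-\Phi_p(A,v)=\sum_j\bigl(\min((M_qu)_j,\tau_j)-\min(u_j,\tau_j)\bigr).
\]
The vector $u$ is $q$-ordered, so $M_qu\ge u$ and the right side is weakly increasing in $\tau$. Adding $q'$ to $A$ leaves $u$ unchanged and weakly lowers $\tau$. This proves (1). The difference in (2) counts the $j$ with $(M_Av)_j>p$, so (2) follows from \eqref{mono}.
\end{proof}

We can now see that $\rk$ is submodular. It is concave in $|U|$. It is submodular in $B$ by Lemma \ref{sub}(1). By Lemma \ref{sub}(2), the gain from adding an element to $U$ weakly decreases as $B$ grows. These three facts cover all pairs of elements of $[n]\sqcup[L]$.

\subsection{The inequalities are necessary}

Let $T$ be an SVRPP of weight $\bx^\alpha\bt^\gamma\bw^\theta$ with entries at most $n$. Consider the $|\alpha|$ pairs $(i,j)$ such that $i$ occurs in column $j$, and let $(k,j)$ be the highest box of that column containing $i$. There are three cases.
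\begin{itemize}
\item The number $i$ is the smallest in column $j$. This accounts for $m$ pairs.
\item We have $i>\min T(k,j)$. We charge the pair to stage $2k-1$.
\item We have $i=\min T(k,j)>\max T(k-1,j)$. We charge the pair to stage $2k-2$.
\end{itemize}
Exactly $c_s$ pairs are charged to stage $s$. Hence $c\ge0$ and $|\alpha|=m+|c|$.

This settles \eqref{ineq} for $U=\emptyset$. By symmetry in $\bx$, it remains to treat $U=[p]$ with $p\ge1$. Let $A=[L]\setminus B$, and let $n_s$ count the pairs with $i\le p$ that are charged to $s$. Then $\alpha([p])\le m+c(B)+\sum_{s\in A}n_s$. So it suffices to show that
\begin{equation}\label{goal}
\sum_{s\in A}n_s\le\Phi_p(A,\one)-m.
\end{equation}

Define vectors $u^0\le u^1\le\dots\le u^L$ by
\[
u^{2k-2}_j=\min T(k,j),\qquad u^{2k-1}_j=\max T(k,j)\qquad(a_j<k\le b_j),
\]
with $u_j^s$ constant for $s\le2a_j$ and for $s\ge2b_j-1$. Let $v^s$ be the coordinatewise minimum of $u^s$ and $M_su^{s-1}$. For odd $s$ we have $v^s=u^s$, because the rows of $T$ weakly increase. For even $s$, the difference $v^s_j-u^{s-1}_j$ is $1$ if a pair in column $j$ is charged to $s$, and $0$ otherwise. In both cases
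\[
n_s\le|v^s|_p-|u^{s-1}|_p.
\]

Put $D_s(v)=\Phi_p(A\cap(s,L],v)-|v|_p$. All thresholds in Lemma \ref{thr} are at most $p$, so $D_s$ is weakly decreasing in $v$. For $s\in A$, the inequalities $v^s\le u^s$ and $v^s\le M_su^{s-1}$ give
\[
n_s+D_s(u^s)\le n_s+D_s(v^s)\le\Phi_p(A\cap(s,L],v^s)-|u^{s-1}|_p\le D_{s-1}(u^{s-1}).
\]
For $s\notin A$ we have $D_s=D_{s-1}$, so $D_s(u^s)\le D_{s-1}(u^{s-1})$. Summing over $s$ and using $D_L=0$, we obtain $\sum_{s\in A}n_s\le D_0(u^0)\le D_0(\one)$. This is \eqref{goal}.

\subsection{The inequalities are sufficient}

Now assume \eqref{ineq}. Taking $(U,B)=(\emptyset,\{s\})$ gives $c_s\ge0$. Taking $(U,B)=([n],[L]\setminus\{s\})$ gives $c_s\le|I_s|$ whenever $s$ is even or $I_s$ is empty. Therefore
\begin{equation}\label{room}
0\le c_s\le|M_sv|-|v|\qquad\text{for every finite vector }v,
\end{equation}
the right side being infinite for the remaining $s$. For $0\le s\le L$, define
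\[
R^s_p(v)=\min_{A\subseteq(s,L]}\bigl\{\Phi_p(A,v)+c((s,L]\setminus A)\bigr\}.
\]
This function is weakly increasing in $v$. It satisfies $R^L_p(v)=|v|_p$ and
\begin{equation}\label{rec}
R^{s-1}_p(v)=\min\bigl(R^s_p(v)+c_s,\ R^s_p(M_sv)\bigr).
\end{equation}
The next lemma is the main step. It says that one choice at stage $s$ is optimal for all $p$ simultaneously. The comparison of largest minimizers in its proof is a standard device, going back to Topkis \cite{Topkis}.

\begin{lemma}\label{step}
Let $v$ be finite and $s$-ordered. There is a finite $s$-ordered vector $v'$ with $v\le v'\le M_sv$ and $|v'|=|v|+c_s$, such that $R_p^s(v')=R_p^{s-1}(v)$ for all $p\in[n]$.
\end{lemma}

\begin{proof}
Write $R_p=R_p^s$. Let $u$ be a finite $s$-ordered vector with $v\le u\le M_sv$, and suppose that $J=\{j:u_j<(M_sv)_j\}$ is nonempty. We shall find $j\in J$ such that $u+\mathbf e_j$ is $s$-ordered and
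\begin{equation}\label{unit}
R_p(u+\mathbf e_j)=\min\bigl(R_p(u)+1,\ R_p(M_sv)\bigr)\qquad\text{for all }p\in[n].
\end{equation}
By \eqref{room} this step can be performed $c_s$ times starting from $u=v$. The lemma then follows from \eqref{rec}.

Let $\varphi_p(A)$ be the quantity minimized in the definition of $R_p(u)$. It is submodular by Lemma \ref{sub}(1), so it has a largest minimizer $A_p$. By both parts of Lemma \ref{sub},
\begin{align*}
\varphi_p(A_p\cup A_{p+1})-\varphi_p(A_p)&\le\varphi_p(A_{p+1})-\varphi_p(A_p\cap A_{p+1})\\
&\le\varphi_{p+1}(A_{p+1})-\varphi_{p+1}(A_p\cap A_{p+1})\le0.
\end{align*}
Hence $A_{p+1}\subseteq A_p$. By Lemma \ref{thr}, the number $\sigma_j(p)=\tau_j(p,A_p)$ weakly increases with $p$ and with $j\in I_s$.

Passing from $u$ to $u+\mathbf e_j$ raises the integer $\varphi_p(A)$ by $1$ if $u_j<\tau_j(p,A)$, and otherwise leaves it unchanged. Among the minimizers, $A_p$ has the smallest thresholds. We conclude two things.
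\begin{itemize}
\item[(a)] If $u_j<\sigma_j(p)$, then $R_p(u+\mathbf e_j)=R_p(u)+1$.
\item[(b)] If $u_j\ge\sigma_j(p)$ for all $j\in J$, then $R_p(M_sv)=R_p(u)$. This is seen by evaluating at $A_p$.
\end{itemize}
Let $p_0\in[n]$ be least such that $u_j<\sigma_j(p_0)$ for some $j\in J$, and choose the largest such $j$. If there is no such $p_0$, choose $j=\max J$ and put $p_0=n+1$. Then (a) applies for $p\ge p_0$, and (b) applies for $p<p_0$. Since $R_p(u)\le R_p(u+\mathbf e_j)\le R_p(M_sv)$, both cases give \eqref{unit}.

Suppose that $u+\mathbf e_j$ is not $s$-ordered. Then $j+1\in I_s$ and $u_j=u_{j+1}$. For odd $s$ this contradicts $u_j<(M_sv)_j=v_{j+1}\le u_{j+1}$. For even $s$ we have $u_{j+1}=u_j=v_j\le v_{j+1}$, so $j+1\in J$. As $\sigma_{j+1}(p)\ge\sigma_j(p)$ for all $p$, this contradicts the choice of $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{support}]
Only sufficiency is left. Start from $v^0=\one$ and apply Lemma \ref{step} at each stage to get $v^1,\dots,v^L$. Fill the box $(k,j)$ with the integer interval
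\[
T(k,j)=[v_j^{2k-2},\,v_j^{2k-1}].
\]
The relations $v^{s-1}\le v^s\le M_sv^{s-1}$ show that $T$ is an SVRPP in which column $j$ contains exactly the numbers $1,\dots,v^L_j$. The relations $|v^s|=|v^{s-1}|+c_s$ show that $T$ has weight $\bx^\kappa\bt^\gamma\bw^\theta$, where $\kappa_i=\#\{j:v^L_j\ge i\}$. Thus $\kappa$ is a partition with $|\kappa|=m+|c|=|\alpha|$. For $p\in[n]$,
\begin{equation}\label{kappa}
\kappa_1+\dots+\kappa_p=|v^L|_p=R^0_p(\one)=\min_{B\subseteq[L]}\bigl\{\rk([p],B)+c(B)\bigr\}.
\end{equation}
By \eqref{ineq}, this is at least the sum of any $p$ entries of $\alpha$. The case $p=n$ shows that $\kappa$ has at most $n$ parts. Hence $\alpha$ is nonnegative, and its decreasing rearrangement is dominated by $\kappa$.

The coefficient of $\bt^\gamma\bw^\theta$ in $G_\lm(\bx_n;\bt;\bw)$ is Schur positive and contains $\bx^\kappa$. So it contains some $s_\nu(\bx_n)$ with $\nu$ dominating $\kappa$, and therefore it contains $\bx^\alpha$.
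\end{proof}

\begin{remark}
Together with necessity, the proof shows that each nonzero coefficient of $\bt^\gamma\bw^\theta$ has a unique dominance-maximal Schur constituent. It is $s_\kappa$, with $\kappa$ given by \eqref{kappa}.
\end{remark}

\subsection{Proof of Corollary \ref{snp}}

We use two standard facts about the base polytope of an integer-valued submodular function $f$ on a set $S$, with $f(\emptyset)=0$; see \cite{Fujishige,Murota}.
\begin{itemize}
\item For $X\subseteq Y\subseteq S$, the face on which the inequalities for $X$ and $Y$ are tight is a product of three nonempty integral base polytopes. The factor on $Y\setminus X$ belongs to the function $Z\mapsto f(X\cup Z)-f(X)$.
\item The projection of the lattice points to $\ZZ^{S'}$, for $S'\subseteq S$, consists of all integer vectors $\alpha$ with $f(S)-f(S\setminus U)\le\alpha(U)\le f(U)$ for all $U\subseteq S'$.
\end{itemize}

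Put $B_0=[L]\setminus A^+$ and $B_1=[L]\setminus A^-$, so that $B_0\subseteq B_1$. No cancellation occurs in the specialization. A monomial survives it exactly when
\[
c(B_0)=0\qquad\text{and}\qquad c(A^-)=\sum_{s\in A^-}|I_s|=|d(A^-)|-m.
\]
The inequality \eqref{ineq} for $([n],B_1)$ reads $c(A^-)\le|d(A^-)|_n-m$. So nothing survives if some $d_j(A^-)$ exceeds $n$. Otherwise the surviving monomials are the lattice points of the face on which $(\emptyset,B_0)$ and $([n],B_1)$ are tight. Since $\rk(\emptyset,B_0)=0$, the two facts show that their projection to $\ZZ^n$ is nonempty and is given by
\[
\rk([n],B_1)-\rk([n]\setminus U,B_1)\le\alpha(U)\le\rk(U,B_0).
\]
These are the stated inequalities. The upper bound for $U=[n]$ is attained, by the first fact, and this gives the degree. \qed

\section{Proof of Theorem \ref{jt}}\label{s3}

In this section empty columns are allowed. For partitions $a\subseteq b$ with at most $m$ parts, let $b/a$ denote the shape whose column $j$ occupies the rows $a_j<k\le b_j$.

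\subsection{A residue determinant}

Let the parameters lie in a field $K$ of characteristic zero, with $1+t_kw_r\ne0$ for all $k$ and $r$. Indeterminates are one such choice. Put $t_0=0$ and, for $0\le p\le\ell$,
\[
f_p(z)=\frac{\prod_{1\le r<p}(1+t_rz)}{\prod_{1\le r\le p}(z-w_r)},\qquad g_p(z)=\prod_{1\le r\le p}\frac{z-w_r}{1+t_rz},\qquad F_i(p)=z^if_p(z).
\]
The identity $(z-w_p)f_p=(1+t_{p-1}z)f_{p-1}$ gives
\begin{equation}\label{three}
F_{i+1}(p)=w_pF_i(p)+F_i(p-1)+t_{p-1}F_{i+1}(p-1)\qquad(p\ge1).
\end{equation}

Let $\langle F\rangle$ be the sum of the residues of $F\,dz$ over the set $\Pi=\{0,w_1,\dots,w_\ell\}$. Power series in $\bx$ are treated coefficientwise. We call such a series \emph{regular} if its coefficients lie in $K[z]$. Fix $a$. For regular $\Omega$, define
\[
\row(F)=\bigl(\langle Fz^{-j-1}g_{a_j}\rangle\bigr)_{j=1}^m,\qquad D_b(\Omega)=\det\bigl(\row(\Omega F_i(b_i))\bigr)_{i=1}^m.
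\]
If $p\le q$, then $f_pg_q$ has no pole in $\Pi$. If $p>q$, then
\begin{equation}\label{fg}
f_pg_q=\frac{\prod_{q<r<p}(1+t_rz)}{\prod_{q<r\le p}(z-w_r)},
\end{equation}
which has all its poles in $\Pi$ and is $O(1/z)$ at infinity.

\begin{lemma}\label{van}
\begin{itemize}
\item[(1)] Suppose that each of the rows $i,\dots,m$ of an $m\times m$ matrix has the form $\row(\Omega F_{i+1}(p))$, for some regular $\Omega$ and some $p\le a_i$ depending on the row. Then its determinant is zero.
\item[(2)] $D_b(1)$ equals $1$ if $b=a$, and $0$ otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
(1) In columns $j\le i$ of these rows, the function inside $\langle\,\cdot\,\rangle$ has no pole in $\Pi$. This gives a zero block of size $(m-i+1)\times i$.

(2) If $b=a$, the entries below the diagonal vanish for the same reason. The diagonal entries are $\langle z^{-1}(1+t_{a_i}z)^{-1}\rangle=1$. Now suppose that $b_i>a_i$ for some $i$. For $i'\le i\le j$ we have $b_{i'}>a_j$. By \eqref{fg}, the function in position $(i',j)$ is $O(z^{-2})$ at infinity and has all its poles in $\Pi$, so the entry vanishes. This gives a zero block of size $i\times(m-i+1)$.
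\end{proof}

\subsection{Removing the largest entry}

\begin{proposition}\label{det}
For all $a\subseteq b$ and $n\geq0$, we have $G_{b/a}(\bx_n;\bt;\bw)=D_b\bigl(\prod_{i=1}^n(1+x_iz)\bigr)$.
\end{proposition}

\begin{proof}
We use induction on $n$. The case $n=0$ is Lemma \ref{van}(2). Let $n\ge1$, and put $x=x_n$ and $\Omega=\prod_{i<n}(1+x_iz)$.

Deleting every $n$ from an SVRPP of shape $b/a$ leaves an SVRPP of some shape $\bar b/a$, with $a\subseteq\bar b\subseteq b$. Put $q_i=\max(a_i,\bar b_{i+1})$, where $\bar b_{m+1}=0$. To reverse the deletion, we fill the boxes of $b/\bar b$ with $\{n\}$. We may also add $n$ to the box $(\bar b_i,i)$, and this is allowed exactly when $\bar b_i>q_i$. These choices are independent for different columns. Let $W_i$ be the total weight that they add in column $i$. Then
\begin{equation}\label{branch}
G_{b/a}(\bx_n)=\sum_{\bar b}W_1\cdots W_m\,G_{\bar b/a}(\bx_{n-1}).
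\end{equation}

Fix $\bar b_{i+1}$, and hence $q_i$. Either column $i$ contains no $n$, or its highest $n$ lies in a row $r$ with $q_i<r\le b_i$. That $n$ either shares its box, so that $\bar b_i=r$, or is alone in it, so that $\bar b_i=r-1$. Therefore
\[
\sum_{\bar b_i=q_i}^{b_i}W_i\,F_i(\bar b_i)=F_i(b_i)+x\sum_{r=q_i+1}^{b_i}t_rt_{r+1}\cdots t_{b_i-1}\bigl(w_rF_i(r)+F_i(r-1)\bigr).
\]
By repeated use of \eqref{three}, the right side differs from
\[
F_i(b_i)+xF_{i+1}(b_i)=(1+xz)F_i(b_i)
\]
by a multiple of $F_{i+1}(q_i)$, with a coefficient independent of $z$.

Use this to expand the rows of $D_b((1+xz)\Omega)$ in the order $m,m-1,\dots,1$. When we reach row $i$, each row $i'>i$ has already become $\row(\Omega F_{i'}(\bar b_{i'}))$. The extra term $\row(\Omega F_{i+1}(q_i))$ then contributes nothing. Indeed, if $q_i>a_i$ it duplicates row $i+1$, and if $q_i=a_i$ then Lemma \ref{van}(1) applies. We obtain
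\[
D_b((1+xz)\Omega)=\sum_{\bar b}W_1\cdots W_m\,D_{\bar b}(\Omega),
\]
which is the same recursion as \eqref{branch}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jt}]
We identify the entries of the determinant in Proposition \ref{det}. If $b_i\le a_j$, then $i>j$ because no column is empty, and the entry is $0$. If $b_i>a_j$, all poles lie in $\Pi$, so the entry can be read off from the expansion at infinity. By \eqref{fg}, it is the coefficient of $z^{b_i-a_j-i+j}$ in
\[
\prod_{r=1}^n(1+x_rz)\prod_{a_j<r<b_i}(1+t_rz)\prod_{a_j<r\le b_i}(1-w_r/z)^{-1}.
\]
This coefficient is $e^{(a_j,b_i)}_{b_i-a_j-i+j}$. Now let $n\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{lor}}\label{s4}

Distinct components share no row or column, so $G_\lm$ is the product of the polynomials of the components. For $n=1$ the polynomial $P_{\lm,n}$ is a monomial. We therefore assume that $r=n-1\ge1$. Put
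\[
\widehat G=(x_1\cdots x_n)^m\prod_kt_k^{|I_{2k}|}\cdot G_\lm(x_1^{-1},\dots,x_n^{-1};\,t_1^{-1},t_2^{-1},\dots;\,\bw).
\]

\subsection{Lattice paths for a shape with a full row}

Suppose that $\lm$ is connected and that row $k_0$ is full, so $a_j<k_0\le b_i$ for all $i$ and $j$. For a list $u$ of $N$ variables, $e_k(u^{-1})=e_{N-k}(u)/e_N(u)$. We apply this to each entry in Theorem \ref{jt}. The denominator $\prod_{a_j<k<b_i}t_k$ splits at $k_0$ into a factor depending only on $j$ and a factor depending only on $i$. Pulling these factors out gives
\begin{equation}\label{dual}
\widehat G=\det\left([z^{r+i-j}]\ \frac{\prod_{k=1}^n(1+x_kz)\prod_{a_j<k<b_i}(1+t_kz)}{\prod_{a_j<k\le b_i}(1-w_kz)}\right)_{i,j=1}^m.
\end{equation}

Build a planar network with one layer for each variable, in the order $w_1,t_1,w_2,\dots,t_{\ell-1},w_\ell$. Insert the layers $x_1,\dots,x_n$ directly after $w_{k_0}$. We refer to the layer $w_k$ as row $k$, and we count the inserted layers as part of row $k_0$.

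Between consecutive layers a path has an integer position. In a layer $x_k$ or $t_k$ it moves right by $0$ or $1$. In a layer $w_k$ it moves right by any number of unit steps, occupying every position it passes. Each unit step is weighted by the variable of its layer. Place source $j$ at position $j$ just before row $a_j+1$, and sink $i$ at position $i+r$ just after row $b_i$. The entry $(i,j)$ of \eqref{dual} then counts the paths from source $j$ to sink $i$.

In a vertex-disjoint family, each path starts to the left of all paths that started earlier, and all $m$ paths cross row $k_0$. So the paths stay in the order of their sources. Sink $m$ is reached no later than any other sink and lies to the right of them all, so it belongs to path $m$. By induction, path $j$ ends at sink $j$. The Lindstr\"om--Gessel--Viennot lemma now shows that $\widehat G$ is the generating function of the vertex-disjoint families.

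When $k$ paths are present, list from left to right the distances that they still have to travel. This gives a partition $\eta=(\eta_1,\dots,\eta_k)$ inside a $k\times r$ rectangle. Thus $\widehat G$ is obtained by starting and ending with $k=0$ and applying a fixed sequence of linear operations of four kinds:
\begin{itemize}
\item[(i)] at a source, $\eta\mapsto(r,\eta)$;
\item[(ii)] at a sink, $\eta\mapsto(\eta_1,\dots,\eta_{k-1})$ if $\eta_k=0$, and $\eta\mapsto0$ otherwise;
\item[(iii)] in a layer $u=w_i$, $\eta\mapsto\sum_\xi u^{|\eta/\xi|}\xi$, summed over horizontal strips $\eta/\xi$;
\item[(iv)] in a layer $u=x_i$ or $u=t_i$, the same sum over vertical strips.
\end{itemize}

\subsection{Realization by an irreducible variety}

Call a rational cohomology class on a smooth complex projective variety \emph{realizable} if it is a nonnegative multiple of the class of an irreducible subvariety. Pushforwards preserve realizability.

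We also use a lemma of Grund, Huh, Micha{\l}ek, S\"uss and Wang \cite[Lemma 2.1]{GHMSW}. Let $Y\to X$ and $Z\to X$ be proper morphisms from irreducible varieties to a complete homogeneous variety. The lemma says that, for a general translate $gY$, the irreducible components of $gY\times_XZ$ are algebraically equivalent in $Y\times Z$. Combine this with Kleiman's transversality theorem \cite{Kleiman}. It follows that on a homogeneous variety $X$ the product of two realizable classes is realizable. It also follows that the pullback of a realizable class on $X$ to a smooth irreducible projective variety is realizable.

Let $\PP$ be a product of copies of $\PP^M$, one for each variable, with $M$ large. We identify each variable with the hyperplane class of its factor. Let $X_{k,r}$ be the Grassmannian of $k$-planes in $\CC^{k+r}$. We identify a partition $\eta$ with the Schubert class $\sigma_\eta$ of codimension $|\eta|$.

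\begin{lemma}\label{real}
The operations {\rm(i)--(iv)}, extended linearly over $H^*(\PP)$, preserve realizability of classes on the homogeneous varieties $X_{k,r}\times\PP$.
\end{lemma}

\begin{proof}
Operations (i) and (ii) are pushforward and pullback along the embeddings $V\mapsto V\oplus\CC$ of one Grassmannian in the next.

For (iii), regard $\CC^{k+r}$ as a hyperplane $H\subset\CC^{k+r+1}$. Let
\[
\Gamma=\{(V,V')\in X_{k,r}\times X_{k+1,r}:V\subset V'\},
\]
with projections $\pi$ and $\pi'$. The map $\pi$ is a $\PP^r$-bundle. The map $\pi'$ is an isomorphism over the locus $V'\not\subset H$, where $V=V'\cap H$. Extend a complete flag of $H$ to $\CC^{k+r+1}$. Then $\pi'$ maps the preimage of the Schubert variety of $\eta$ birationally onto the Schubert variety of $(\eta,0)$. Hence
\[
\pi'_*\pi^*\sigma_\eta=\sigma_{(\eta,0)}.
\]
By Poincar\'e duality, the adjoint map $\pi_*\pi'^*$ sends $\sigma_{(r,\xi)}$ to $\sigma_\xi$. It kills the Schubert classes whose first part is less than $r$.

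Let $Q$ be the quotient bundle on $X_{k+1,r}$. A linear surjection $\CC^{M+1}\to\CC^{k+r+1}$ induces a section of $Q\otimes\mathcal O(1)$ on $X_{k+1,r}\times\PP^M$. Its zero scheme is a projective bundle over $X_{k+1,r}$ and has codimension $r$. So the class $c_r(Q\otimes\mathcal O(1))=\sum_q\sigma_{r-q}u^q$ is realizable. By Pieri's rule,
\[
\pi_*\pi'^*\Bigl(\sum_q\sigma_{r-q}u^q\cdot\pi'_*\pi^*\sigma_\eta\Bigr)=\sum_{\eta_1\ge\xi_1\ge\eta_2\ge\dots\ge\eta_k\ge\xi_k\ge0}u^{|\eta|-|\xi|}\sigma_\xi.
\]
This is operation (iii), written as a composite of maps that preserve realizability. Operation (iv) follows from (iii) through the isomorphism $X_{k,r}\cong X_{r,k}$, which conjugates partitions.
\end{proof}

Suppose now that every component of $\lm$ has a full row. Since $X_{0,r}$ is a point, Lemma \ref{real} shows that each component contributes a realizable class in $H^*(\PP)$. Their product $\widehat G$ is then realizable too, say $\widehat G=q[Y]$ with $q>0$ and $\dim Y=D$.

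Let $u$ run over the variables $x_i,t_k,y_k$, and let $H_u$ be the corresponding hyperplane class, with $y_k$ corresponding to $w_k$. The intersection number $q\int_Y\prod_u H_u^{\nu_u}$ is the coefficient of $\prod_uH_u^{M-\nu_u}$ in $\widehat G$. Therefore
\[
\frac q{D!}\int_Y\Bigl(\sum_uuH_u\Bigr)^D=\mathcal N\bigl(u^{\beta}P_{\lm,n}\bigr)
\]
for some monomial $u^\beta$. The volume polynomial of nef divisors on an irreducible projective variety is Lorentzian \cite[Theorem 4.6]{BH}. Partial derivatives of Lorentzian polynomials are Lorentzian, and $\partial^\beta\mathcal N(u^\beta P)=\mathcal N(P)$. This proves the first half of Theorem \ref{lor}.

\subsection{The obstruction}

Suppose that a component $C$ has no full row. Let $k$ be the lowest row of the last column of $C$. Then the first column of $C$ lies entirely below row $k$. As $C$ is connected, it has $o=|I_{2k}|\ge1$ columns that meet both row $k$ and row $k+1$. To their left are $p\ge1$ columns lying below row $k$. To their right are $q\ge1$ columns lying in rows at most $k$.

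Set $\bw=\mathbf0$, extract the coefficient of $\prod_{k'\ne k}t_{k'}^{|I_{2k'}|}$ from $G_\lm$, and write $t=t_k$. What remains counts the reverse plane partitions whose columns are constant, except possibly between rows $k$ and $k+1$. Adjacent columns of a component share a row. So the result is
\[
\Psi=G_{(p+o+q,\,p+o)/(p)}(\bx_n;t;0)\prod_{C'\ne C}h_{m(C')}(\bx_n),
\]
where $m(C')$ is the number of columns of the component $C'$.

Put $\bar\bx=(x_2,\dots,x_n)$, and consider the fillings of the two-row shape. Those with a $1$ in every column contribute $x_1^{p+o+q}h_o(\bar\bx,t)$. If exactly one column has no $1$, it must be the last column or column $p$. These two cases contribute $x_1^{p+o+q-1}$ times $h_1(\bar\bx)h_o(\bar\bx,t)$ and $h_{o+1}(\bar\bx)$ respectively. Multiplying by the other $\chi-1$ factors, we find
\begin{equation}\label{top}
\Psi=x_1^m\,h_o(\bar\bx,t)+x_1^{m-1}\bigl(\chi\,h_1(\bar\bx)h_o(\bar\bx,t)+h_{o+1}(\bar\bx)\bigr)+\text{lower powers of }x_1.
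\end{equation}

For $u,v\in\{x_1,\dots,x_n,t\}$, let $\mathcal H(u,v)$ be the coefficient of $x_1^{m-1}x_2^{o-1}uv$ in $\Psi$. The matrix $\mathcal H$ is a principal submatrix of the Hessian of a quadratic derivative of $\mathcal N(P_{\lm,n})$. By \eqref{top}, $\mathcal H(x_1,x_1)=0$, and $\mathcal H(x_1,v)=1$ for $v\ne x_1$. For $u,v\ne x_1$,
\[
\mathcal H(u,v)=\chi\cdot\#\{i\ge2:x_i\text{ divides }x_2^{o-1}uv\}+\begin{cases}1,&t\notin\{u,v\},\\0,&\text{otherwise}.\end{cases}
\]

Let $\xi$ be the vector with $\xi_{x_1}=0$, $\xi_t=n-1$ and $\xi_{x_i}=-1$ for $i\ge2$. Its coordinates sum to zero. So it is $\mathcal H$-orthogonal to the unit vector $\mathbf e_{x_1}$, and $\sum_{u,v\ne z}\xi_u\xi_v=\xi_z^2$ for each variable $z$. It follows that
\[
\xi^{\mathsf T}\mathcal H\xi=\xi_t^2-\chi\sum_{i\ge2,\ x_i\nmid x_2^{o-1}}\xi_{x_i}^2\ \ge\ (n-1)(n-1-\chi),
\]
which is positive when $n\ge\chi+2$.

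If $\mathcal H$ had at most one positive eigenvalue, it would be negative semidefinite on $\xi^\perp$. The isotropic vector $\mathbf e_{x_1}\in\xi^\perp$ would then lie in the kernel of $\mathcal H$. This contradicts $\mathcal H(x_1,t)=1$, and completes the proof of Theorem \ref{lor}. \qed

\section{The omega involution image}\label{s5}

We return to the notation of Section \ref{s3}. Let $J_{b/a}$ be the generating function of the marked multiset-valued tableaux of shape $b/a$. Each entry in Theorem \ref{jt} is a linear combination of the $e_k(\bx)$, and $\omega$ replaces $e_k$ by $h_k$. So Theorem \ref{omega} follows, on letting $n\to\infty$, from the next statement.

\begin{proposition}
For all $a\subseteq b$ and $n\ge0$, we have $J_{b/a}(\bx_n)=D_b\bigl(\prod_{i=1}^n(1-x_iz)^{-1}\bigr)$.
\end{proposition}

\begin{proof}
Again we use induction on $n$, starting from Lemma \ref{van}(2). Put $x=x_n$, $H=(1-xz)^{-1}$ and $\Omega=\prod_{i<n}(1-x_iz)^{-1}$.

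Rows increase strictly, so $n$ can occur in column $i$ exactly in the rows below row $q_i=\max(a_i,b_{i+1})$, where $b_{m+1}=0$. Deleting all copies of $n$ leaves a shape $\bar b/a$ with $q_i\le\bar b_i\le b_i$. Any such choice of the $\bar b_i$ is a partition, and the copies of $n$ can be restored independently in the different columns. If $W_i$ is the total weight that they add in column $i$, then
\[
J_{b/a}(\bx_n)=\sum_{\bar b}W_1\cdots W_m\,J_{\bar b/a}(\bx_{n-1}).
\]

Fix $i$. For $q_i\le p\le b_i$, consider the ways of placing at least one $n$ in column $i$ when that column is made to end in row $p$. Give each of them its weight times $F_i(\bar b_i)$, and write the total as $xY_p$. The factor $x$ accounts for the first $n$, which is always unmarked. Then $Y_{q_i}=0$, and $\sum_{\bar b_i}W_iF_i(\bar b_i)=F_i(b_i)+xY_{b_i}$.

Now remove the last $n$ of the column. It either shares its box or is alone in it, and it either is or is not the only $n$. These four cases give
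\begin{equation}\label{Y}
Y_p=w_pF_i(p)+xw_pY_p+F_i(p-1)+(x+t_{p-1})Y_{p-1}\qquad(p>q_i).
\end{equation}
On the other hand, $HF_i(p)=F_i(p)+xHF_{i+1}(p)$. Together with \eqref{three}, this shows that the series $HF_{i+1}(p)$ also satisfy \eqref{Y}. As $1-xw_p$ is invertible, $HF_{i+1}(p)-Y_p$ is a multiple of $HF_{i+1}(q_i)$, with a coefficient independent of $z$. The same is therefore true of $HF_i(b_i)-\sum_{\bar b_i}W_iF_i(\bar b_i)$.

Expand the rows of $D_b(H\Omega)$, this time in the order $1,2,\dots,m$. When we reach row $i$, the later rows are unchanged. The extra term $\row(\Omega HF_{i+1}(q_i))$ duplicates row $i+1$ if $q_i>a_i$, and Lemma \ref{van}(1) applies if $q_i=a_i$. Hence $D_b(H\Omega)=\sum_{\bar b}W_1\cdots W_m\,D_{\bar b}(\Omega)$, which is the recursion for $J$.
\end{proof}

\section{Proof of Theorem \ref{stem}}\label{s6}

Fix $n\geq1$. Put $K_0=\QQ(t,w)$, $K=K_0(\bx_n)$ and $\Omega=\prod_{i\le n}(1+x_iz)$. Define
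\[
\phi=\frac{z-w}{1+tz},\qquad \zeta=z\phi,\qquad \varpi=\frac{dz}{1+tz},\qquad v_j^\rho=z^{N-j}\phi^{\rho'_j}\quad(1\le j\le N),
\]
and let $\Res$ denote the sum of the residues at $0$ and $w$. We have $f_p=\phi^{-p}/(1+tz)$ for $p\ge1$, and $g_p=\phi^p$. Taking $b_i=N+1-i$ and $a_j=\rho'_j$ in Proposition \ref{det} gives
\begin{equation}\label{stair}
G_{\delta/\rho}(\bx_n)=\det\bigl(\Res(\Omega\,\zeta^{i-1-N}v_j^\rho\,\varpi)\bigr)_{i,j=1}^N.
\end{equation}

The map $\iota(z)=-\phi(z)$ is an involution of the projective line that exchanges $0$ and $w$. Direct calculation gives $\phi\circ\iota=-z$, $\zeta\circ\iota=\zeta$ and $\iota^*\varpi=-\varpi$. Moreover $\Res$ is invariant under $\iota^*$.

Let $\mathcal O\subset K(z)$ be the ring of functions without a pole at $0$ or $w$. The quotient $\mathcal W=\mathcal O/\zeta^N\mathcal O$ has dimension $2N$, and it carries the nondegenerate skew-symmetric form
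\[
\mathcal B(f,g)=\Res\bigl(f\cdot(g\circ\iota)\,\zeta^{-N}\varpi\bigr).
\]
The space, the form and the vectors $v_j^\rho$ are all defined over $K_0$. Put $l_i=(\Omega\circ\iota)\zeta^{i-1}$ for $1\le i\le N$. Then \eqref{stair} says that $G_{\delta/\rho}(\bx_n)=\det(\mathcal B(v_j^\rho,l_i))$. This determinant is nonzero, so the spaces $V_\rho=\operatorname{span}(v_j^\rho)$ and $\Lambda=\operatorname{span}(l_i)$ have dimension $N$.

\begin{lemma}
We have $\Lambda^\perp=\Lambda$ and $V_\rho^\perp=V_{\rho'}$.
\end{lemma}

\begin{proof}
It is enough to check orthogonality. The differential in $\mathcal B(l_i,l_{i'})$ changes sign under $\iota^*$, so $\mathcal B(l_i,l_{i'})=0$. Next,
\[
\mathcal B(v_j^\rho,v_k^{\rho'})=\pm\Res\bigl(z^{\rho_k-j}\phi^{\rho'_j-k}\varpi\bigr).
\]
If the box $(k,j)$ lies in $\rho$, both exponents are nonnegative and there is no pole at $0$ or $w$. Otherwise both exponents are negative. The differential is then $(1+tz)^{q-1}z^{-p}(z-w)^{-q}\,dz$ with $p,q\ge1$, and it has no poles other than $0$ and $w$, even at infinity. In both cases $\Res$ vanishes.
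\end{proof}

Write $[\,\cdot\,]$ for the determinant of $2N$ vectors of $\mathcal W$ in a basis defined over $K_0$. Consider the two alternating $N$-forms
\[
u\mapsto\det(\mathcal B(v_j^\rho,u_i))\qquad\text{and}\qquad u\mapsto[u,v^{\rho'}].
\]
Both are nonzero, are defined over $K_0$, and factor through the $N$-dimensional space $\mathcal W/V_{\rho'}$. So they are proportional, and
\[
G_{\delta/\rho}(\bx_n)=C_\rho\,[l,v^{\rho'}]\qquad\text{with }C_\rho\in K_0^\times.
\]
In the same way, $u\mapsto\det(\mathcal B(u_j,l_i))$ and $u\mapsto[l,u]$ both factor through $\mathcal W/\Lambda$. Hence
\[
G_{\delta/\rho'}(\bx_n)=C\,[l,v^{\rho'}]\qquad\text{with $C\in K^\times$ independent of $\rho$}.
\]
The case $\rho=\emptyset$ shows that $C=C_\emptyset$. Thus the ratio $G_{\delta/\rho}/G_{\delta/\rho'}=C_\rho/C_\emptyset$ does not depend on $\bx_n$.

To evaluate it, set $x_2=\dots=x_n=0$. Then $G_{\delta/\rho}=x_1^{e}\,t^{|\delta/\rho|-e}$, where $e$ is the number of nonempty columns. This number equals $N$ minus the number of corner boxes of $\delta$ that lie in $\rho$, so it is the same for $\rho$ and $\rho'$. The ratio is therefore $1$. \qed

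\section{Concluding remarks}\label{s7}

\subsection{Lorentzian specializations}

The obstruction in Section \ref{s4} uses one of the variables $t_k$. It disappears at $\bt=\mathbf0$, where the case of equal $w_k$ is covered by \cite{NW}. Theorem \ref{lor} leaves the following case open when some component has no full row.

\begin{problem}
Is $\mathcal N(P_{\lm,n})|_{\bt=\mathbf0}$ Lorentzian in $\bx_n$ and $\mathbf y$ for every skew shape?
\end{problem}

\subsection{The Schur support}

Theorem \ref{support} identifies the largest Schur constituent of each coefficient of $\bt^\gamma\bw^\theta$, but not the others. For $\gamma=\theta=0$, the others are governed by the nonvanishing of Littlewood--Richardson coefficients, and hence by Horn's inequalities.

\begin{problem}
Is the occurrence of $\bt^\gamma\bw^\theta s_\nu(\bx)$ in $G_\lm$ characterized by linear inequalities in $\lambda,\mu,\nu,\gamma,\theta$?
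\end{problem}

\end{document}
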